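\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,indentfirst}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\genus}{genus}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Small finite quotients of surface groups with no simple loops in the kernel}
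\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed orientable surface of genus $g\geq3$, we construct a quotient of the fundamental group, of order at most $32(g-1)^{2g-1}$, in which every essential simple loop survives. This disproves, in every genus above two, Livingston's conjecture that the least possible order is $g^{2g+1}$. The main construction uses a central extension to realize an additive function on subsurfaces, namely the genus minus an analogue of a Dirac measure. We also prove that the order cannot be lowered by an exponential factor among groups having a nilpotent normal subgroup of small index. This class contains both Livingston's groups and ours.
\end{abstract}

\section{Introduction and results}

Our aim is to settle a conjecture of Livingston about finite quotients of surface groups. Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ and let $\pi=\pi_1(\Sigma)$. A homomorphism defined on $\pi$ has \emph{nongeometric kernel} if it kills no non-contractible simple closed curve. How small can the target of such a homomorphism be?

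Finite examples were found by Casson, Gabai and Skora; see \cite{L} for an account. Livingston \cite{L} constructed an example of order $g^{2g+1}$, proved that it is the smallest one when $g=2$, and conjectured \cite[Section 5]{L} that it is the smallest one for all $g$. Pikaart \cite{P} studied the question for characteristic kernels, arriving at the same number for odd $g$ and at a larger one for even $g$. Other examples appear in \cite{FP}. As far as we know, Livingston's bound has not been improved. Our first result is that the conjecture fails in every genus he left open.

\begin{thm}\label{upper}
For every $g\geq3$ there is a homomorphism with nongeometric kernel from $\pi$ onto a group of order at most
\[32\,(g-1)^{2g-1}<\frac{32}{e^2}\,g^{2g-1}<g^{2g+1}\,.\]
For odd $g\geq5$ the order is at most $8(g-1)^{2g-1}$. The group has a nilpotent subgroup of index at most two, and it is a $2$-group if $g-1$ is a power of $2$.
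\end{thm}

We borrow the language of Zapolsky's description \cite{Z} of isotopy-invariant topological measures as additive functions on subsurfaces. He exhibits two basic kinds of these. One comes from the Euler characteristic. The other is simple, that is, $\{0,1\}$-valued: one straightens the subsurface and asks whether it contains a given point.

A central extension also produces an additive function, by evaluation on the boundary. Its total mass is zero, and we need it to vanish on no subsurface bounded by a single essential curve. Livingston's function is of the first kind: it is the genus modulo $g$. We subtract a function of the second kind, which lowers the mass to $g-1$. The role of the point is played by a double cover of $\Sigma$. The homology of the cover detects every separating curve over both sides of which the cover is nontrivial. Each remaining separating curve has a distinguished side, and this is our simple function. The rank of the relevant homology group is $2g-2$ rather than $2g$, which accounts for the gain of a factor of order $g^2$. The method works for $g\geq4$. In genus three we use an additive function built from the field with $64$ elements.

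The second result limits further improvement.

\begin{thm}\label{lower}
There is an absolute constant $c>0$ with the following property. If a homomorphism $\pi\to\Gamma$ to a finite group has nongeometric kernel, and $\Gamma$ has a nilpotent normal subgroup of index at most $\sqrt g$, then
\[|\Gamma|\geq g^{2g}\exp(-c\,g^{7/8})\,.\]
\end{thm}

The nilpotency class is unrestricted, and the kernel need not be characteristic.

\begin{coroll}
Among nilpotent groups, and also among groups as in Theorem \ref{lower}, the least order of a quotient of $\pi$ with nongeometric kernel is $\big((1+o(1))g\big)^{2g}$.
\end{coroll}

Indeed, Livingston's group is nilpotent. We do not determine the exact least order, and we do not know whether Theorem \ref{lower} holds for all finite groups.

Here is the plan. Section \ref{additive} relates central extensions to additive functions. Section \ref{construction} contains the proof of Theorem \ref{upper}. In section \ref{nilpotent} we deduce Theorem \ref{lower} from the existence of certain symplectic bases, which we call full. Their existence is proved in section \ref{existence}.

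\section{Additive functions and central extensions}\label{additive}

We write $\Z_m=\Z/m\Z$ and $[x,y]=xyx^{-1}y^{-1}$. The intersection number is denoted by $x\cdot y$. Fix standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi$, with $\prod[a_i,b_i]=1$ and $a_i\cdot b_i=1$. Loops and their homology classes are denoted by the same letters. We omit base points when only conjugacy classes matter.

\subsection{Pieces}

\begin{defin}
A \emph{curve} is a non-contractible simple closed curve. A \emph{piece} is a compact subsurface $Y\subset\Sigma$ bounded by a single curve. Following \cite{Z}, we let $Y^i$ denote the closure of $\Sigma-Y$. If a piece is obtained by joining two disjoint pieces with a band, it is called a \emph{sum} of them.
\end{defin}

A piece $Y$ has genus $h$ with $1\leq h\leq g-1$. Its fundamental group has generators $x_j,y_j$ with $x_j\cdot y_j=1$ and
\begin{equation}\label{boundary}
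\partial Y=[x_1,y_1]\cdots[x_h,y_h]\,.
\end{equation}
This formula fixes our convention for orienting boundaries. The next definition is adapted from \cite{Z}.

\begin{defin}
Let $\cP$ be a family of pieces closed under isotopy and under $Y\mapsto Y^i$, and let $A$ be an abelian group. An isotopy-invariant function $\nu\colon\cP\to A$ is \emph{additive of mass $\mu$} if
\begin{enumerate}
\item $\nu(Y)+\nu(Y^i)=\mu$ for $Y\in\cP$;
\item $\nu(Y'')=\nu(Y)+\nu(Y')$ whenever $Y''\in\cP$ is a sum of $Y,Y'\in\cP$.
\end{enumerate}
It is \emph{simple} if $A=\Z$, $\mu=1$, and its values are $0$ and $1$.
\end{defin}

For instance, the genus is additive of mass $g$ on the family of all pieces.

\begin{defin}
Let $\rho\colon\pi\to G$ be a homomorphism and let $A\subset G$ be a central subgroup. A piece $Y$ is \emph{admissible} if $\rho(\partial Y)\in A$. In this case put $\nu_\rho(Y):=\rho(\partial Y)$.
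\end{defin}

\begin{rem}\label{criterion}
The function $\nu_\rho$ is additive of mass $0$. Indeed, $\partial(Y^i)$ is $\partial Y$ reversed, and the boundary of a sum is a product of conjugates of the two boundaries. The kernel of $\rho$ is nongeometric if and only if $\rho$ kills no nonseparating curve and $\nu_\rho$ is nowhere zero.
\end{rem}

\subsection{Heisenberg groups}

Let $\He(n,m)$ be the set $\Z_m^n\times\Z_m^n\times\Z_m$ with the product
\[(u,v,z)(u',v',z')=\Big(u+u',\,v+v',\,z+z'+\sum_iu_iv'_i\Big)\,.\]
It is a central extension of $\Z_m^{2n}$ by $\Z_m$. The commutator of two elements is the standard symplectic product $\langle\cdot,\cdot\rangle\in\Z_m$ of their images in $\Z_m^{2n}$. Its \emph{standard pairs} are the pairs $(e_i,0,0),(0,e_i,0)$ for $i=1,\dots,n$.

\begin{exam}
Livingston's homomorphism $\pi\to\He(g,g)$ sends $a_i,b_i$ to the $i$-th standard pair. Nonseparating curves survive because their homology classes are primitive. Every piece is admissible, and by \eqref{boundary} the additive function is the genus modulo $g$, which is nowhere zero.
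\end{exam}

\section{Construction of the quotients}\label{construction}

Until subsection \ref{three} we assume $g\geq4$, and we put $m:=g-1\geq3$.

\subsection{A simple additive function}

Define $\varepsilon\colon\pi\to\Z_2$ by $\varepsilon(x)=a_g\cdot x$. Let $\wt\Sigma\to\Sigma$ be the corresponding double cover, with deck involution $\tau$.

\begin{defin}
Let $\cP_\varepsilon$ be the family of pieces $Y$ such that the cover is trivial over $Y$ or over $Y^i$. Put $\delta(Y)=0$ in the first case and $\delta(Y)=1$ in the second.
\end{defin}

The cases exclude each other because $\varepsilon\neq0$. Two disjoint pieces cannot both have $\delta=1$, and the cover is trivial over a sum exactly when it is trivial over both summands. Thus $\delta$ is a simple additive function.

The map $(u,v,z)\mapsto(-u,-v,z)$ is an involutive automorphism of $\He(m,m)$. Form the semidirect product $E:=\He(m,m)\rtimes\Z_2$. The subgroup $A=\{(0,0,z)\}\cong\Z_m$ is central in $E$. Define $\phi\colon\pi\to E$ as follows: $a_i,b_i$ go to the $i$-th standard pair for $i\leq m$, while $a_g$ goes to $1$ and $b_g$ goes to the generator of $\Z_2$. The surface relation holds because $m=0$ in $A$. The composition of $\phi$ with $E\to\Z_2$ is $\varepsilon$. Consequently $\phi$ maps $\pi_1(\wt\Sigma)$ to $\He(m,m)$ and induces
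\[q\colon H_1(\wt\Sigma;\Z)\to\Z_m^{2m}\,.\]
This is the familiar Prym quotient of the homology of a double cover; compare \cite{Lo}. Detecting separating curves in the homology of a cover is Casson's idea, see \cite[Section 2]{L}.

\begin{lemma}\label{prym}
For $x,y\in H_1(\wt\Sigma;\Z)$ we have $\langle qx,qy\rangle=(x-\tau x)\cdot y\pmod m$.
\end{lemma}

\begin{proof}
The surface $\wt\Sigma$ consists of two copies of $\Sigma$ cut along $a_g$. Its homology is therefore an orthogonal sum $U\oplus\tau U\oplus U_0$. Here $U$ is spanned by the lifts of $a_1,b_1,\dots,a_m,b_m$ to one copy, and $U_0$ is spanned by lifts of $a_g$ and $b_g^2$. On $U_0$ we have $\tau=1$ and $q=0$. On $U$ the map $q$ is reduction modulo $m$. Since $\tau$ is induced by conjugation with $b_g$, we have $q\tau=-q$. For $x=u+\tau u'+u_0$ and $y=v+\tau v'+v_0$, both sides of the formula now equal $(u-u')\cdot(v-v')$.
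\end{proof}

\begin{prop}\label{realization}
\begin{enumerate}
\item The admissible pieces for $\phi$ are those of $\cP_\varepsilon$, and on them
\[\nu_\phi(Y)=\genus(Y)-\delta(Y)\pmod{g-1}\,.\]
\item A nonseparating curve killed by $\phi$ is homologous to $a_g$ modulo $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\gamma$ is a curve with $\phi(\gamma)\in A$. It has two disjoint lifts $\wt\gamma,\tau\wt\gamma$, and $q\wt\gamma=0$. Lemma \ref{prym} gives
\begin{equation}\label{congruence}
(\wt\gamma-\tau\wt\gamma)\cdot y=0\pmod m\qquad\text{for all }y\in H_1(\wt\Sigma;\Z)\,.
\end{equation}

(i) Let $\gamma=\partial Y$ with $Y\notin\cP_\varepsilon$. The preimages of $Y$ and $Y^i$ are connected, so $\wt\gamma$ is nonseparating, and there is $y$ with $\wt\gamma\cdot y=1$. Also $\wt\gamma+\tau\wt\gamma$ bounds the preimage of $Y$. The left-hand side of \eqref{congruence} is thus $2$. As $m\geq3$, the piece $Y$ is not admissible.

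Now let $\delta(Y)=0$ and $\genus(Y)=h$. The generators in \eqref{boundary} lift to one of two disjoint copies of $Y$. Their lifts satisfy $\wt x_j\cdot\wt y_j=1$ and $\tau\wt x_j\cdot\wt y_j=0$. By Lemma \ref{prym} each $\phi([x_j,y_j])$ equals $(0,0,1)$. Hence $Y$ is admissible and $\nu_\phi(Y)=h$. If instead $\delta(Y)=1$, apply this to $Y^i$ to obtain $\nu_\phi(Y)=-(g-h)=h-1$ modulo $g-1$.

(ii) Suppose the cover is nontrivial over $\Sigma-\gamma$. Then the complement of $\wt\gamma\cup\tau\wt\gamma$ is connected. Some loop therefore crosses $\wt\gamma$ once and misses $\tau\wt\gamma$, contradicting \eqref{congruence}. Thus $\varepsilon$ vanishes on $\Sigma-\gamma$. Being nonzero, it is Poincar\'e dual to $\gamma$ modulo $2$.
\end{proof}

\subsection{Eliminating the remaining curves}

By Proposition \ref{realization}, a separating curve killed by $\phi$ bounds a piece of genus $g-1$ over which the cover is trivial. The other side $T$ has genus one. The class $a_g$ is orthogonal to $H_1(T^i;\Z_2)$, so it lies in $H_1(T;\Z_2)$. Thus every curve killed by $\phi$ is tied to the single class $a_g$ modulo $2$, and a group of bounded order can detect all of them.

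\begin{proof}[Proof of Theorem \ref{upper} for $g\geq4$]
Define $\theta\colon\pi\to\He(2,2)$ by sending $a_1,b_1$ and $a_g,b_g$ to the two standard pairs, and the other generators to $1$. Let $x\mapsto\bar x$ be the induced map $H_1(\Sigma;\Z_2)\to\Z_2^4$.

A curve homologous to $a_g$ modulo $2$ survives under $\theta$, since $\bar a_g\neq0$. For $T$ as above, choose a basis $a_g,v$ of $H_1(T;\Z_2)$. An alternating form on a plane over $\Z_2$ takes the same value on all bases. Hence
\[\nu_\theta(T)=\langle\bar a_g,\bar v\rangle=a_g\cdot v=1\in\Z_2\,.\]
It follows that $(\phi,\theta)$ has nongeometric kernel.

Let $G$ be its image. There are $32$ possible values of $\theta(x)$. Each determines $\varepsilon(x)$, and so leaves at most $m^{2m+1}$ values for $\phi(x)$. Therefore $|G|\leq32(g-1)^{2g-1}$. If $m$ is even, the coordinates $u_1,v_1$ taken modulo $2$ are homomorphisms on $E$. Their values on $\phi(x)$ are also determined by $\theta(x)$, which saves a further factor of $4$. The intersection of $G$ with $\He(m,m)\times\He(2,2)$ is nilpotent and has index two. If $m$ is a power of $2$, so is $|G|$. Finally, the inequalities in the theorem follow from $(1-1/g)^{2g-1}<e^{-2}$ and $32/e^2<9$.
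\end{proof}

\subsection{Genus three}\label{three}

Choose $\zeta\in\F_{64}$ of multiplicative order $9$. The three nonzero elements of the additive subgroup $\zeta\F_4$ are $\zeta,\zeta^4,\zeta^7$, and all have order $9$. Consider the alternating $\F_2$-bilinear maps
\[\omega(x,y)=\Tr_{\F_{64}/\F_2}(x^8y)\,,\qquad\beta(x,y)=x^2y+xy^2\]
on $\F_{64}$. The form $\omega$ is nondegenerate. The map $\beta$ is the polarization of $x^3$, the standard example of an almost perfect nonlinear function.

\begin{lemma}\label{field}
If $\beta(x,y)\in\zeta\F_4$, then $\omega(x,y)=0$.
\end{lemma}

\begin{proof}
Put $c=\beta(x,y)=xy(x+y)$. If $c=0$, then $x,y$ are dependent over $\F_2$ and the claim is clear. Otherwise $c$ has order $9$, and $w:=c^3\in\F_4-\F_2$. Put $d=x^2+xy+y^2$. Both $x$ and $y$ satisfy $X^4=dX^2+cX$, and hence $X^8=(d^3+c^2)X^2+d^2cX$. Therefore
\[t:=x^8y+xy^8=cd^3+w\,.\]
Note that $t\in\F_8$ and $\omega(x,y)=\Tr_{\F_8/\F_2}(t)$. Since $w\notin\F_8$, we have $d\neq0$, so $(t+w)^{21}=c^{21}=w$. On the other hand,
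\[(t+w)^{21}=(t+w)(t^4+w)(t^2+w)=P(w)\,,\]
where $P$ is the characteristic polynomial of $t$ for $\F_8/\F_2$. The possibilities for $P$ are $X^3$, $(X+1)^3$, $X^3+X^2+1$ and $X^3+X+1$. Their values at $w$ are $1,1,w^2,w$, respectively. So $P$ is the last one, and $t$ has trace zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for $g=3$]
Let $A=\F_{64}/\zeta\F_4$, and let $G=\F_{64}\times A$ with the product
\[(x,z)(y,z')=(x+y,\,z+z'+x^2y)\,.\]
This is a group of order $2^{10}=32\cdot2^5$. Its subgroup $A$ is central, and commutators are given by $\beta$.

Choose an $\omega$-symplectic basis $x_i,y_i$ of $\F_{64}$. The bivector $\sum x_i\wedge y_i$ does not depend on this choice, so neither does $\sum\beta(x_i,y_i)$. Multiplication by $\zeta$ preserves $\omega$ and multiplies $\beta$ by $\zeta^3\neq1$. The latter sum is therefore zero. Hence $a_i\mapsto(x_i,0)$, $b_i\mapsto(y_i,0)$ defines a homomorphism $\rho\colon\pi\to G$.

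It identifies $H_1(\Sigma;\Z_2)$ with $(\F_{64},\omega)$, so it kills no nonseparating curve. Every separating curve bounds a piece $T$ of genus one. By \eqref{boundary}, $\nu_\rho(T)$ is the class of $\beta(x,y)$ for some $x,y$ with $\omega(x,y)=1$. This class is nonzero by Lemma \ref{field}. The image of $\rho$ is the required group.
\end{proof}

\section{Nilpotent quotients}\label{nilpotent}

Let $\rho\colon\pi\to\Gamma$ be as in Theorem \ref{lower}. We may assume that $\rho$ is onto, that $|\Gamma|\leq g^{2g}$, and that $g$ exceeds a large absolute constant. For the rest of the paper put
\[s=\lceil g^{7/8}\rceil\,,\qquad R=\lceil g^{1/7}\rceil\,,\qquad K=g^{2/7}\,,\qquad N=3g\log_2g\,.\]
We shall find a large piece inside which, apart from extreme values of the genus, the only obstruction to killing a boundary is the genus modulo some integer. That integer must then be close to $g$.

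\subsection{Reduction to a large piece}

\begin{lemma}\label{stable}
There is a piece $S$ of genus $n\geq g-\sqrt g-N/K$ such that:
\begin{enumerate}
\item $G:=\rho(\pi_1(S))$ is nilpotent;
\item for every piece $Y\subset S$ of genus $n-j$, the commutator subgroup of $\rho(\pi_1(Y))$ has index at most $2^{Kj}$ in that of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 6.16]{DT}, a homomorphism from a closed surface group of genus greater than $|Q|$ onto a finite group $Q$ is trivial on some embedded one-holed torus. Apply this to the quotient $Q$ of $\Gamma$ by the given nilpotent subgroup, collapse the torus, and repeat. Joining the resulting tori by bands, we obtain a piece $S_0$ of genus $g-|Q|$ with nilpotent image.

Among the pieces $Y\subset S_0$, let $S$ minimize $\log_2|\rho(\pi_1(Y))'|-K\genus(Y)$, where the prime denotes the commutator subgroup. Comparing $S$ with $S_0$ gives the bound on $n$. Comparing it with $Y\subset S$ gives (ii).
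\end{proof}

Put $F=\pi_1(S)$, based on the boundary, and $H=H_1(S;\Z)$. From now on $a_i,b_i$ denote a symplectic basis of $H$. The mapping class group of $S$ surjects onto $\Sp(2n,\Z)$, see \cite[Chapter 6]{FM}. Hence every such basis comes from standard generators of $F$. For these, $w_h:=\prod_{i\leq h}[a_i,b_i]$ is the boundary of a piece whose homology is spanned by $a_1,b_1,\dots,a_h,b_h$.

Let $F_k$ and $G_k$ be the lower central series, with $F_1=F$ and $G_1=G$. The graded Lie ring $\cL=\bigoplus F_k/F_{k+1}$ is free on $H$. The map $\rho$ sends it onto $L=\bigoplus L_k$, where $L_k=G_k/G_{k+1}$. When taking brackets in $L$, we identify elements of $H$ with their images in $L_1$.

\begin{defin}
Let $\Lambda_0$ be the kernel of the intersection pairing $\Lambda^2H\to\Z$, and let $C$ be its image under the bracket $\Lambda^2H\to L_2$. The group $L_2/C$ is cyclic. From now on $m$ denotes its order.
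\end{defin}

\begin{rem}\label{size}
Under $L_2/C\cong\Z_m$, the bracket of $x,y\in H$ becomes $x\cdot y$. The kernel of $H\to L_1$ is thus contained in $mH$, and $|G|\geq m^{2n}$.
\end{rem}

\begin{defin}
Given a symplectic basis, divide $a_1,\dots,a_{3s}$ into three consecutive groups of $s$ vectors, and do the same with $a_{n-3s+1},\dots,a_n$. The spans of these six groups are the \emph{blocks} of the basis. The basis is \emph{full} if $[I,J]=C$ in $L$ for any two distinct blocks $I,J$.
\end{defin}

The following is proved in section \ref{existence}.

\begin{thm}\label{full}
A full basis exists.
\end{thm}

\subsection{Eliminating the boundary}

In this subsection suppose that $h$ is a multiple of $m$ with $3s\leq h\leq n-3s$. We shall push $\rho(w_h)$ down the lower central series. For a full basis, let $A'$ be the span of the $a_i$ with $i\leq h$, and $A''$ the span of the other $a_i$. Each contains three blocks. Put $\Omega_h=\sum_{i\leq h}[a_i,b_i]\in\cL_2$, which is the class of $w_h$.

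\begin{lemma}\label{second}
There is a full basis for which $\rho(w_h)\in G_3$.
\end{lemma}

\begin{proof}
Start with any full basis. Since $m$ divides $h$, the image of $\Omega_h$ lies in $C=[A',A'']$. Write it as $-\sum_{i\leq h<j}B_{ij}[a_i,a_j]$ with $B_{ij}\in\Z$. Replace $b_i$ by $b_i+\sum_jB_{ij}a_j$ for $i\leq h$, and $b_j$ by $b_j+\sum_iB_{ij}a_i$ for $j>h$. The new basis is symplectic and has the same blocks. Its $\Omega_h$ maps to zero in $L_2$.
\end{proof}

Fix such a basis.

\begin{lemma}\label{subring}
Let $P=\bigoplus P_k$ be the Lie subring of $L$ generated by $A'$, or the one generated by $A''$. Then $P_2=C$, and $P_k=L_k$ for $k\geq3$.
\end{lemma}

\begin{proof}
The first claim holds because $A'$ and $A''$ are isotropic and the basis is full.

For every $i$ we have $L_2=C+\Z[a_i,b_i]$. Given a basis vector $x$, choose $i$ such that $x$ is orthogonal to $a_i,b_i$. Then $[x,a_i],[x,b_i]\in C$, and the Jacobi identity gives $[x,[a_i,b_i]]\in[H,C]$. Hence $L_3=[H,C]$. Next, a basis vector $x$ is orthogonal to two of the three blocks in question, say $I,J$. Thus
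\[[x,C]=[x,[I,J]]\subset[C,J]+[I,C]\subset P_3\,,\]
and $P_3=L_3$.

Suppose $P_k=L_k$. By the Jacobi identity, bracketing with an element of $P_k$ is a sum of $k$-fold compositions of brackets with elements of $P_1$. Therefore $L_{k+1}=[P_k,H]\subset[P_1,L_k]=P_{k+1}$.
\end{proof}

We need the following facts about Johnson homomorphisms \cite{J,M}. Let $\cI_j$ be the group of mapping classes of $S$, relative to the boundary, which act trivially on $F/F_{j+1}$.
\begin{enumerate}
\item For $f\in\cI_j$ and $w\in F_k$ we have $f(w)w^{-1}\in F_{k+j}$. This defines a derivation $D_f$ of $\cL$ of degree $j$, which kills $\Omega_n$.
\item The derivations $D_f$ with $f\in\cI_j$ form an additive group $\cD_j$, and $[\cD_i,\cD_j]\subset\cD_{i+j}$.
\item For all $x,y,z\in H$, the group $\cD_1$ contains the derivation defined on $H$ by
\[D_{x,y,z}(v)=(v\cdot x)[y,z]+(v\cdot y)[z,x]+(v\cdot z)[x,y]\,.\]
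\end{enumerate}

\begin{lemma}\label{higher}
For $k\geq3$, the subgroup $\cD_{k-2}\Omega_h\subset\cL_k$ maps onto $L_k$.
\end{lemma}

\begin{proof}
For $x,y\in A'$ and $z\in A''$ we compute
\[D_{x,y,z}\Omega_h=-[x,[y,z]]-[y,[z,x]]=[z,[x,y]]\,.\]
For $x\in A'$ put $E_x=\sum_{i\leq h}D_{b_i,x,a_i}\in\cD_1$. This derivation acts as $[x,\cdot\,]$ on $A'$, and hence on the subring $\cL(A')$ generated by $A'$. It kills $a_j,b_j$ for $j>h$, as well as $\Omega_n$, so it kills $\Omega_h$. Consequently, if $D\Omega_h=[z,T]$ with $z\in A''$ and $T\in\cL(A')$, then
\[[E_x,D]\,\Omega_h=E_x[z,T]=[z,[x,T]]\,.\]
By induction $\cD_{k-2}\Omega_h$ contains $[A'',\cL_{k-1}(A')]$. By Lemma \ref{subring}, $\cL_{k-1}(A')$ and $\cL_{k-1}(A'')$ have the same image in $L$. The image of $\cD_{k-2}\Omega_h$ therefore contains that of $\cL_k(A'')$, which is $L_k$.
\end{proof}

\begin{prop}\label{kill}
Some piece of genus $h$ in $S$ has its boundary in the kernel of $\rho$.
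\end{prop}

\begin{proof}
Let $\rho_3=\rho|_F$, so that $\rho_3(w_h)\in G_3$. Suppose that $\rho_k\colon F\to G$ induces the same map $\cL\to L$ as $\rho$, and that $\rho_k(w_h)\in G_k$. By Lemma \ref{higher} there is $f\in\cI_{k-2}$ such that $D_f\Omega_h$ maps to minus the class of $\rho_k(w_h)$ in $L_k$. Then $\rho_{k+1}:=\rho_k\circ f$ sends $w_h$ into $G_{k+1}$. It induces the same map $\cL\to L$, since $f$ acts trivially on $H$. As $G$ is nilpotent, after finitely many steps we obtain a mapping class which carries $w_h$ into the kernel of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The kernel of $\rho$ is nongeometric, so by Proposition \ref{kill} the interval $[3s,n-3s]$ contains no multiple of $m$. Hence $m>n-6s$. Remark \ref{size} and Lemma \ref{stable} give
\[|\Gamma|\geq(n-6s)^{2n}\,,\qquad n=g-O(g^{5/7}\log g)\,.\]
Taking logarithms, we obtain $\log|\Gamma|\geq2g\log g-O(g^{7/8})$.
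\end{proof}

\section{Proof of existence of full bases}\label{existence}

Fullness can be tested one prime at a time, and for each prime we choose the basis at random. A basis fails when one of a certain space of alternating forms vanishes on a pair of blocks. The proof has two steps. First we estimate the probability of this event for a single form. The estimate disposes of all the forms of large rank at once. Then we use the minimality of $S$ to show that there are few forms of small rank. All estimates are uniform in the prime.

\subsection{Reduction to a finite field}

Fix a prime $p$ and let $V=H/pH$, with intersection form $\omega$. View alternating forms on $V$ as homomorphisms $\Lambda^2H\to\F_p$. Let $\cA$ be the space of those whose restriction to $\Lambda_0$ factors through $C$. Since $\Lambda^2H\cong\Lambda_0\oplus\Z$, we have
\begin{equation}\label{dual}
\cA/\F_p\omega\cong\operatorname{Hom}(C,\F_p)\,.
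\end{equation}
In particular, $\dim\cA\leq1+\log_2|G|\leq N$.

\begin{lemma}\label{restriction}
Let $U\subset V$ be a nonzero symplectic subspace of codimension $2j$. The forms in $\cA$ which vanish on $U$ make up a space of dimension at most $Kj+1$.
\end{lemma}

\begin{proof}
Recall that $\Sp(2n,\Z)\to\Sp(2n,\Z_d)$ is onto for every $d$. Thus $U$ is the reduction of the homology $W\subset H$ of a piece of genus $n-j$. By Lemma \ref{stable}, the group $L_2/[W,W]$ has order at most $2^{Kj}$, so it is generated by at most $Kj$ elements. Let $C_W\subset L_2$ be the image of $\Lambda_0\cap\Lambda^2W$. The group $[W,W]/C_W$ is cyclic. Hence the abelian group $L_2/C_W$, and with it the subgroup $C/C_W$, is generated by at most $Kj+1$ elements. Since $\omega|_U\neq0$, the forms in question inject into $\operatorname{Hom}(C/C_W,\F_p)$.
\end{proof}

\subsection{A single form}

Choose a symplectic basis of $V$ uniformly at random, and let $I,J$ be two of its blocks, in prescribed distinct positions.

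\begin{lemma}\label{single}
Let $\alpha$ be an alternating form on $V$.
\begin{enumerate}
\item If $\alpha$ has rank $r$ with $0<r\leq s/4$, then $\alpha(I,J)=0$ with probability at most $p^{-sr/2}$.
\item If $\alpha-\lambda\omega$ has rank greater than $s/4$ for all $\lambda\in\F_p$, then $\alpha(I,J)=0$ with probability at most $p^{-\kappa s^2}$, where $\kappa>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $\alpha$ is the pullback of a symplectic form on $\F_p^r$ by a surjection $\mu\colon V\to\F_p^r$. We may fix the basis and instead compose $\mu$ with a random element of $\Sp(V)$. By Witt's theorem, the result is uniformly distributed among the $r$-tuples of independent functionals with prescribed mutual symplectic products. The number of these is at least
\[\prod_{j=0}^{r-1}(p^{2n-j}-p^j)\geq p^{2nr-r^2}\,.\]
So our probability is at most $p^{r^2}$ times the corresponding probability for a uniformly random linear map $\mu$.

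If $\mu(I)\perp\mu(J)$, then $\mu(I)\subset W$ and $\mu(J)\subset W^\perp$ for some subspace $W\subset\F_p^r$. For a uniformly random $\mu$ and a given $W$ this has probability $p^{-sr}$. There are at most $p^{r^2}$ subspaces. Altogether we obtain the bound $p^{2r^2-sr}\leq p^{-sr/2}$.

(ii) Write $\alpha(x,y)=\omega(Tx,y)$, so that every $T-\lambda$ has rank greater than $s/4$. Put $u=\lfloor s/20\rfloor$ and $v=\lfloor u/6\rfloor$. Reveal $u$ basis vectors of $I$ and then $v$ basis vectors of $J$, one at a time. If $X$ is the span of the vectors already revealed, the next one is uniform in $X^\perp-X$.

Call one of the first $u$ steps good if it raises the dimension of $B=X+TX$ by two. Otherwise the new vector $x$ satisfies $x\in B$, or $(T-\lambda)x\in B$ for some $\lambda$. There are at most $p^{2n-s/4+2u+2}$ such vectors, while $|X^\perp-X|\geq p^{2n-u-1}$. Given the previous steps, a step is thus bad with probability at most $p^{3-s/10}$. Except with probability $2^up^{(3-s/10)u/3}$, at least $2u/3$ steps are good. In that case the span $X_0$ of the first $u$ vectors satisfies $\dim(X_0+TX_0)\geq4u/3$.

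At each of the remaining $v$ steps we then have $\dim(X+TX_0)-\dim X\geq u/6$. So the new vector is orthogonal to $TX_0$ with conditional probability at most $2p^{-u/6}$. The probability that $\alpha(I,J)=0$ is therefore at most
\[2^up^{(3-s/10)u/3}+(2p^{-u/6})^v\leq p^{-\kappa s^2}\,.\qedhere\]
\end{proof}

\subsection{Forms of small rank}

The \emph{support} of an alternating form on a space $U$ is the image of the associated map $U\to U^*$. Its dimension is the rank, and the form lies in the second exterior power of its support. If the supports of several forms are linearly independent subspaces, then the support of their sum is the direct sum of their supports.

\begin{lemma}\label{few}
The space $\cA$ contains at most $p^{s/2}$ forms of rank at most $R$.
\end{lemma}

\begin{proof}
Start with the set $\cS$ of all such forms and with $U=V$. Supports will always refer to restrictions to $U$. Suppose there is a subspace $D\subset U^*$ of dimension at most $R^2$ which meets nontrivially the supports of at least half of the forms in $\cS$. Then keep only those forms, and replace $U$ by a symplectic subspace, of codimension at most $2R^2$ in $U$, on which $D$ vanishes. This lowers the rank on $U$ of every remaining form.

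Repeat the operation for as long as possible. It stops after at most $R$ steps. At that point $U$ has codimension at most $2R^3$ in $V$, and $\cS$ has shrunk by a factor of at most $2^R$.

Since the operation can no longer be performed, we can choose $\alpha_1,\dots,\alpha_R\in\cS$ successively, with linearly independent supports, in at least $(|\cS|/2)^R$ ways. Their sum takes at most $p^N$ values. Given the sum, each $\alpha_i|_U$ lies in the second exterior power of its support, a space with at most $p^{R^4}$ elements. By Lemma \ref{restriction}, each restriction comes from at most $p^{KR^3+1}$ forms in $\cA$. Thus
\[(|\cS|/2)^R\leq p^{N+R(R^4+KR^3+1)}\,.\]
The logarithm to base $p$ of the original number of forms is consequently at most
\[N/R+R^4+KR^3+R+2=O(g^{6/7}\log g)\,,\]
which is less than $s/2$ for large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Since $\omega(I,J)=0$, the condition $\alpha(I,J)=0$ depends only on the class of $\alpha$ in $\cA/\F_p\omega$. Represent each nonzero class by a form of least rank. This rank is at least two. By Lemmas \ref{single} and \ref{few}, the probability that some nonzero class vanishes on $I\times J$ is at most
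\[p^{s/2}p^{-s}+p^N\big(p^{-sR/2}+p^{-\kappa s^2}\big)\,.\]
This is less than $1/15$ for large $g$, because $sR\geq g^{57/56}$ and $N=O(g\log g)$. There are fifteen pairs of blocks. Hence $V$ has a symplectic basis for which no nonzero class vanishes on any pair of distinct blocks.

Choose such a basis for each prime $p$ dividing $|G|$. By the surjectivity of $\Sp(2n,\Z)\to\prod_p\Sp(2n,\F_p)$, they are the reductions of a single symplectic basis of $H$. Let $I,J$ be two distinct blocks of it. By \eqref{dual}, no nonzero homomorphism from $C$ to a group of prime order vanishes on $[I,J]$. Therefore $[I,J]=C$.
\end{proof}

\end{document}
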